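\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\gH}{\mathfrak H}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
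\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unbounded Operator-Valued Potentials]{On Spectral Theory for
Schr\"odinger Operators with Unbounded Operator-Valued Potentials:
Sharp Conditions for Diagonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\geq I_{\cH}$ be self-adjoint in a separable Hilbert space $\cH$. We study
$\tau=-(d^2/dx^2)+V_0(x)+V_1(x)$, where the form $V_0(x)$ is comparable to $A$ and
$V_1(x)$ is of lower order. We show that every self-adjoint realization $H$ of $\tau$
is diagonalized by the measure $\Omega$ of its $2\times2$ block Weyl--Titchmarsh
matrix if $V_0$ is locally of bounded variation and $\pm V_1(x)\leq q(x)A^{\vartheta}$
with $q\in L^p_{\loc}$ and $\vartheta\leq\min\{3/4,\,1-1/(2p)\}$, and more generally
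under a condition of Osgood type. The case $A=I_{\cH}$ contains the theorem of
Gesztesy, Weikard, and Zinchenko for bounded potentials. The bound on $\vartheta$ is
optimal for every $p\in[1,\infty]$, and so is the Osgood condition: beyond them even
the equality $\sigma(H)=\supp(d\Omega)$ can fail.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper deals with Weyl--Titchmarsh theory, eigenfunction expansions, and the
spectral theorem for self-adjoint realizations $H$ in $L^2((a,b);dx;\cH)$ of
\begin{equation}
\tau=-(d^2/dx^2)+V(x),\quad x\in(a,b)\subseteq\bbR,
\end{equation}
when the values of $V$ are unbounded operators, or forms, in a Hilbert space $\cH$.
Such expressions arise whenever one coordinate is singled out in a multi-dimensional
Schr\"odinger operator.

For bounded $V(x)$ with $\|V(\cdot)\|_{\cB(\cH)}\in L^1_{\loc}(\bbR)$, and $\tau$ in
the limit point case at $\pm\infty$, Gesztesy, Weikard, and Zinchenko
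\cite[Theorems 5.2 and 5.4]{GWZ} proved that an eigenfunction transform turns $H$
into multiplication by $\la$ in $L^2(\bbR;d\Omega;\cH^2)$. Here $\Omega$ is the
measure of the Weyl--Titchmarsh matrix at a reference point $x_0$. In particular,
$\sigma(H)=\supp(d\Omega)$. Together with Naboko, they later treated the same class by
means of Donoghue-type $m$-functions \cite{GNWZ}. Both papers name unbounded
potentials as the next problem. For bounded coefficients without the limit point
assumption, see \cite{Mo}.

Earlier work on unbounded coefficients includes \cite{GG69}, \cite{GG91}, \cite{Mi},
the spectral representations in \cite{Ja}, \cite{Sa} under conditions at infinity,
and the analysis of constant potentials in \cite{MN}. Closest in spirit is the work
of Behrndt and Rohleder \cite{BR}, who recover the spectrum of an elliptic operator on
$\bbR^n$ with smooth coefficients and bounded potential from a $2\times2$ matrix of
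Dirichlet-to-Neumann maps. The principle that unique continuation makes a Weyl
function see the whole operator is taken from their work. (Their expressions may
contain mixed derivatives, which are not considered here.)

Two difficulties appear for unbounded $V(x)$. There is no bounded fundamental system:
for a constant potential $A$ it would involve $\cosh\big(x(A-z)^{1/2}\big)$. Moreover,
a solution need not be determined by its Cauchy data. We replace the fundamental
system by a solution operator which acts on $L^2(\bbR;d\Omega;\cH^2)$, and we
determine how rough $V$ may be before the second difficulty destroys the theorem.

Fix a self-adjoint $A\geq I_{\cH}$ and let $V=V_0+V_1$, with $V_0(x)$ comparable to
$A$. Our principal result, Theorem \ref{tmain}, diagonalizes every self-adjoint
realization of $\tau$, with no assumption at the endpoints. It applies if $V_0$ is
locally of bounded variation and
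\begin{equation}\label{power}
\pm V_1(x)\leq q(x)A^{\vartheta},\quad q\in L^p_{\loc},\quad
\vartheta\leq\vartheta_p:=\min\Big\{\frac34,\,1-\frac1{2p}\Big\},
\end{equation}
for some $p\in[1,\infty]$. It also applies if $V_0$ has modulus of continuity $\mu$ and
$\pm V_1(x)\leq CA\mu(A^{-1/2})^{1/2}$, provided that
\begin{equation}\label{osgood}
\int_0^1\frac{ds}{\mu(s)}=\infty.
\end{equation}
The setting of \cite{GWZ}, \cite{GNWZ} corresponds to $A=V_0=I_{\cH}$, $p=1$. Theorem
\ref{tsharp} shows that the conclusion fails, for suitable $V$, for every
$\vartheta>\vartheta_p$ and for every $\mu$ violating \eqref{osgood}, already when
$A=1-\Delta$.

The main analytic step is the uniqueness result, Theorem \ref{tuc}. Its background is
as follows. Uniqueness for abstract ill-posed Cauchy problems and the use of
logarithmic convexity go back to Lions and Malgrange \cite{LM} and Agmon and Nirenberg
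\cite{AN}. The exponent $3/4$ reflects the loss of half a derivative in classical
Carleman estimates, and localization on frequency-dependent scales is familiar from
Koch and Tataru \cite{KT}. Condition \eqref{osgood} was used for elliptic equations by
Tarama \cite{Ta}, and for backward parabolic equations by Del Santo and Prizzi
\cite{DP}. Our proof iterates a three-point inequality. This allows us to treat forms,
jumps in $V_0$, and critical integrability of $V_1$ simultaneously.

Section \ref{s2} introduces the minimal and maximal operators, and Section \ref{s3}
treats the initial value problem. The Weyl--Titchmarsh matrix is constructed in Section
\ref{s4}. Section \ref{s5} contains the diagonalization, the eigenfunction expansion,
the half-line case, and examples. Section \ref{s6} proves optimality.

We close with notation. The space $\cH$ is complex and separable, inner products are
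linear in the second argument, and $\gH=L^2((a,b);dx;\cH)$. We put $\La=A^{1/2}$ and
write $\cH_s$ for the associated scale of spaces with norms $\|\La^s\cdot\|$. The
symbol $(\cdot,\cdot)$ also denotes the pairing of $\cH_s$ with $\cH_{-s}$. A
\emph{form} is a bounded symmetric sesquilinear form on $\cH_1$, identified with an
element of $\cB(\cH_1,\cH_{-1})$. We recall that
\begin{equation}\label{cs}
\pm S\leq T\quad\text{implies}\quad |(f,Sg)|^2\leq(f,Tf)(g,Tg).
\end{equation}
The Schatten classes are denoted by $\cB_r$, and $J$, $J'$ are nondegenerate compact
subintervals of $(a,b)$. A \emph{modulus of continuity} is a continuous, concave,
nondecreasing function $\mu$ on $[0,\infty)$ which vanishes exactly at $0$. It
satisfies $\mu(ts)\leq t\mu(s)$ for $t\geq1$.

\section{Minimal and Maximal Schr\"odinger Operators with Unbounded
Operator-Valued Potentials}\label{s2}

In this section we define the operators and their Cauchy data under the following
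assumption.

\begin{hypothesis}\label{h1}
Let $V(x)$, $x\in(a,b)$, be a weakly measurable family of forms. Suppose that for each
$J$ there are $c\geq1$ and $0\leq w\in L^1(J)$ such that
\begin{equation}
c^{-1}A-w(x)\La\leq V(x)\leq cA+w(x)\La\quad\text{for a.e.\ }x\in J.
\end{equation}
\end{hypothesis}

Let $\cW(J)=W^{1,2}(J;\cH)\cap L^2(J;\cH_1)$, with
$\|u\|_{\cW(J)}^2=\int_J dx\,(\|u'\|^2+\|\La u\|^2)$, and let $\cW_0(J)$ consist of
those elements which vanish at both endpoints. In view of
$(\|\La^{1/2}u\|^2)'=2\Re(\La u,u')$, the space $\cW(J)$ embeds continuously into
$C(J;\cH_{1/2})$. Hence
\[
\ft_J(v,u)=\int_Jdx\,[(v',u')+(v,Vu)]
\]
is bounded on $\cW(J)$. Splitting $w$ into a bounded function and one of small
$L^1$-norm, and using $\|\La^{1/2}f\|^2\leq\|\La f\|\|f\|$, one obtains
\begin{equation}\label{garding}
\ft_J(u,u)+C_J\|u\|_{L^2(J)}^2\geq(2c)^{-1}\|u\|_{\cW(J)}^2,\quad u\in\cW(J).
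\end{equation}
We write $u\in\cD(J)$ and $\tau u=f$ if $u\in\cW(J)$, $f\in L^2(J;\cH)$, and
$\ft_J(v,u)=(v,f)_{L^2(J)}$ for all $v\in\cW_0(J)$. This is a Hilbert space with
$\|u\|^2_{\cD(J)}=\|u\|_{\cW(J)}^2+\|\tau u\|_{L^2(J)}^2$. The functions which belong
to $\cD(J)$ for all $J$ form the space $\cD_{\loc}$. For smooth real-valued $\zeta$,
\begin{equation}\label{cut}
\tau(\zeta u)=\zeta\tau u-2\zeta'u'-\zeta''u,\qquad
\ft_J(\zeta u,\zeta u)=\Re\ft_J(\zeta^2u,u)+\|\zeta'u\|_{L^2(J)}^2 .
\end{equation}

\begin{lemma}\label{ltrace}
Assume Hypothesis \ref{h1} and let $u\in\cD(J)$, $J=[x_1,x_2]$.\\
$(i)$ The Cauchy data
\begin{equation}
\Gamma_xu=\big(\La^{1/2}u(x),\La^{-1/2}u'(x)\big)^\top\in\cH^2
\end{equation}
are continuous in $x\in J$, and $\|\Gamma_xu\|\leq C\|u\|_{\cD(J)}$. Moreover,
\begin{equation}\label{green1}
\ft_J(v,u)=(v,\tau u)_{L^2(J)}+(v,u')\big|_{x_1}^{x_2},\quad v\in\cW(J).
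\end{equation}
$(ii)$ If $J'\subset(x_1,x_2)$, then
$\|u\|_{\cD(J')}\leq C\big(\|u\|_{L^2(J)}+\|\tau u\|_{L^2(J)}\big)$.
\end{lemma}

\begin{proof}
One has $u''=Vu-\tau u\in L^1(J;\cH_{-1})$. Put $P=\chi_{(m,n]}(\La)$ and
$\eta=\La^{-1/2}Pu'$. Then $\eta$ is absolutely continuous and
$(\|\eta\|^2)'=2\Re(\La^{-1}Pu',Vu-\tau u)$. By \eqref{cs} with $T=cA+w\La$,
\[
\max_J\|\eta\|^2\leq C\|u\|_{\cD(J)}
\Big(\int_Jdx\,\big(\|Pu'\|^2+w\|\eta\|^2\big)\Big)^{1/2}.
\]
Taking $m=0$ and $n\to\infty$ gives $\sup_J\|\La^{-1/2}u'\|\leq C\|u\|_{\cD(J)}$. By
dominated convergence the right-hand side then tends to zero as $m,n\to\infty$, so
$\La^{-1/2}u'$ is a uniform limit of continuous functions. Formula \eqref{green1}
holds for $\chi_{(0,n]}(\La)v$ by the product rule, and for $v$ in the limit. Item
$(ii)$ follows from \eqref{garding} and \eqref{cut} with
$\zeta\in C_0^\infty((x_1,x_2))$ equal to $1$ on $J'$.
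\end{proof}

With $\cJ=\left(\begin{smallmatrix}0&I_{\cH}\\-I_{\cH}&0\end{smallmatrix}\right)$,
formula \eqref{green1} yields
\begin{equation}\label{green2}
(\tau u,v)_{L^2(J)}-(u,\tau v)_{L^2(J)}
=(\Gamma_xu,\cJ\Gamma_xv)\big|_{x_1}^{x_2},\quad u,v\in\cD(J).
\end{equation}
Let $H_{\max}$ act as $\tau$ on $\{u\in\gH\cap\cD_{\loc}\,|\,\tau u\in\gH\}$, and let
$\dot H_{\min}$ be its restriction to functions of compact support.

\begin{lemma}\label{ladj}
Assume Hypothesis \ref{h1}. Then $\dot H_{\min}$ is densely defined and
$(\dot H_{\min})^*=H_{\max}$.
\end{lemma}

\begin{proof}
Let $T$ be the positive self-adjoint operator in $L^2(J;\cH)$ associated with the form
$\ft_J+C_J$ on $\cW_0(J)$, and let $\zeta$ be smooth, real-valued, and supported in
the interior of $J$. Then $\zeta\dom(T)\subset\dom(\dot H_{\min})$, which proves
density. By \eqref{green2}, $H_{\max}\subseteq(\dot H_{\min})^*$. Conversely, if
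$(\dot H_{\min})^*u=f$, then \eqref{cut} gives $|(\zeta u,Tv)|\leq C\|T^{1/2}v\|$ for
$v\in\dom(T)$. Hence $\zeta u\in\dom(T^{1/2})=\cW_0(J)$. As $J$ and $\zeta$ are
arbitrary, $u\in\cW(J)$ for all $J$. By \eqref{green1},
$\ft_J(\zeta v,u)=(\zeta v,f)$ for $v\in\dom(T)$, and by density for all
$v\in\cW_0(J)$. Thus $u\in\cD_{\loc}$ and $\tau u=f$.
\end{proof}

A \emph{self-adjoint realization} of $\tau$ is any self-adjoint extension of
$\dot H_{\min}$. By Lemma \ref{ladj} it is a restriction of $H_{\max}$.

\section{The Initial Value Problem for Schr\"odinger Operators with Unbounded
Operator-Valued Potentials}\label{s3}

This section shows that solutions are determined by their Cauchy data under the
following assumption.

\begin{hypothesis}\label{h2}
In addition to Hypothesis \ref{h1}, suppose that on each $J$ one has $V=V_0+V_1$ a.e.,
and that there are $c\geq1$, a finite Borel measure $\nu\geq0$, and a modulus of
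continuity $\mu$ satisfying \eqref{osgood}, such that the following hold.\\
$(i)$ For all $x\in J$ one has $c^{-1}A\leq V_0(x)\leq cA$, and for $x<x'$ in $J$,
\[
\pm[V_0(x')-V_0(x)]\leq[\mu(x'-x)+\nu((x,x'])]A.
\]
$(ii)$ For some $0\leq w\in L^1(J)$ and $0\leq q\in L^2(J)$,
\[
\pm V_1(x)\leq w(x)\La+q(x)A\mu(\La^{-1})^{1/2}\quad\text{a.e.}
\]
$(iii)$ For each $\ve>0$ there is $0\leq w_\ve\in L^1(J)$ with
$\pm V_1(x)\leq\ve A+w_\ve(x)\La$ a.e.
\end{hypothesis}

\begin{remark}\label{rpower}
Item $(iii)$ follows from $(ii)$ if $q$ is bounded. It also does if $\mu(s)=s$, since
$q\La^{3/2}\leq\ve A+q^2\La/(4\ve)$. Condition \eqref{power} implies $(ii)$ with
$\mu(s)=s$, and hence $(iii)$. Indeed, one may assume $p\leq2$, and then Young's
inequality gives $q\La^{2-1/p}\leq q^p\La+q^{p/2}\La^{3/2}$.
\end{remark}

The first step is a maximum principle with exponential weights.

\begin{lemma}\label{lthree}
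Assume Hypothesis \ref{h1}. Let $J=[x_1,x_2]$, $\beta\geq0$, $c\geq1$,
$\ve_0=1/(24c)$, and let $A_0$ be a form with $c^{-1}A\leq A_0\leq cA$. Suppose that
$h,\gamma\geq0$ are measurable functions such that
\begin{equation}\label{small}
\pm[V(x)-A_0]\leq h(x)\La+\gamma(x)A\ \text{ a.e.},\quad \gamma\leq\ve_0,\quad
\int_Jdx\,(h+\beta\gamma)\leq\ve_0 .
\end{equation}
If $u\in\cD(J)$ and $\|(\tau u)(x)\|\leq h(x)\|u(x)\|$ a.e., then
\begin{equation}\label{three}
e^{-\beta x}\|\Gamma_xu\|\leq(6c)^{1/2}\max_{j=1,2}e^{-\beta x_j}\|\Gamma_{x_j}u\|,
\quad x\in J.
\end{equation}
\end{lemma}

\begin{proof}
Let $\La_0$ be the square root of the self-adjoint operator defined by $A_0$. By the
L\"owner--Heinz inequality,
\begin{equation}\label{heinz}
c^{-|s|}\|\La^sf\|^2\leq\|\La_0^sf\|^2\leq c^{|s|}\|\La^sf\|^2,\quad |s|\leq1.
\end{equation}
Put $F=u''-A_0u=(V-A_0)u-\tau u$ and $Q=h+\gamma\La_0$. By \eqref{cs} and
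\eqref{heinz},
\begin{equation}\label{Fbound}
|(f,F)|\leq2c\,\|Q^{1/2}\La_0^{1/2}f\|\,\|Q^{1/2}\La_0^{1/2}u\|,\quad f\in\cH_1.
\end{equation}
Introduce $D=\La_0\oplus(-\La_0)$ and
\[
y=e^{-\beta x}\begin{pmatrix}\La_0^{1/2}u+\La_0^{-1/2}u'\\
\La_0^{1/2}u-\La_0^{-1/2}u'\end{pmatrix},\qquad
G=e^{-\beta x}\begin{pmatrix}\La_0^{-1/2}F\\-\La_0^{-1/2}F\end{pmatrix}.
\]
The quantities $S=\max_J\|y\|^2$ and $T=\int_Jdx\,\||D-\beta|^{1/2}y\|^2$ are finite,
by Lemma \ref{ltrace} and since $u\in\cW(J)$.

If $P$ is a spectral projection of $D$ for a bounded set, then $Py$ is absolutely
continuous and $(Py)'=(D-\beta)Py+PG$. Thus
\begin{equation}\label{energy}
(\|Py\|^2)'=2(Py,(D-\beta)Py)+2\Re(Py,G).
\end{equation}
By \eqref{Fbound}, \eqref{small}, and $|D|\leq|D-\beta|+\beta$,
\[
\int_Jdx\,|(Py,G)|\leq2c\int_Jdx\,(y,(h+\gamma|D|)y)\leq2c\ve_0(S+T).
\]
Let $P_+=\chi_{(\beta,\infty)}(D)$ and $P_-=\chi_{(-\infty,\beta]}(D)$. We integrate
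\eqref{energy} over $[x,x_2]$ and let $P\uparrow P_+$, and then over $[x_1,x]$ and let
$P\uparrow P_-$. This gives
\begin{align*}
\|P_+y(x)\|^2+2\int_x^{x_2}dx'\,\||D-\beta|^{1/2}P_+y\|^2
&\leq\|y(x_2)\|^2+4c\ve_0(S+T),\\
\|P_-y(x)\|^2+2\int_{x_1}^xdx'\,\||D-\beta|^{1/2}P_-y\|^2
&\leq\|y(x_1)\|^2+4c\ve_0(S+T).
\end{align*}
Hence both $S$ and $2T$ are at most $Z+(S+T)/3$, where
$Z=\|y(x_1)\|^2+\|y(x_2)\|^2$. It follows that $S+T\leq3Z$. Since
$\|y\|^2=2e^{-2\beta x}(\|\La_0^{1/2}u\|^2+\|\La_0^{-1/2}u'\|^2)$, estimate
\eqref{three} follows from \eqref{heinz}.
\end{proof}

Lemma \ref{lthree} says that $\log\|\Gamma_xu\|$ is convex up to an additive constant,
on intervals whose length depends on the slope $\beta$. Crossing such an interval of
length $\ell$ from right to left increases the slope by at most a multiple of $1/\ell$.
The Osgood condition prevents the slope from blowing up.

\begin{theorem}\label{tuc}
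Assume Hypothesis \ref{h2}. Let $u\in\cD(J)$ satisfy $\|(\tau u)(x)\|\leq K\|u(x)\|$
a.e.\ for some constant $K$. If $\Gamma_xu=0$ for one $x\in J$, then $u=0$.
\end{theorem}

\begin{proof}
Suppose that the continuous function $N(x)=\|\Gamma_xu\|$ has a zero but does not
vanish identically. Hypothesis \ref{h2} is preserved under reflection, after replacing
$V_0(x)$ by $V_0(x-0)$ at the countably many atoms of $\nu$. So we may assume that
$N(0)=0$ and $N>0$ on $(0,\delta]$. Put $L=\log(6c)$ and $\ve=\ve_0/(9+8L)$, and
decrease $\delta$ until
\[
\mu(\delta)+\nu((0,\delta])\leq\ve,\qquad\int_0^\delta dx\,(w+w_\ve+K)\leq\ve .
\]

\emph{Step 1: Admissible intervals.} For an interval $I$ and $\beta\geq1$ let
\begin{equation}\label{cost}
\cE(I,\beta)=\beta|I|\mu(|I|)+\beta|I|\nu(I)+\beta\mu(1/\beta)^{1/2}\int_Idx\,q .
\end{equation}
We call $I=(t',t'']\subseteq(0,\delta]$ \emph{$\beta$-admissible} if $\beta|I|\leq1$ or
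$\cE(I,\beta)\leq\ve$. On such an interval the function
\[
\gamma(x)=\mu(|I|)+\nu(I)+\min\big\{\ve,\,q(x)\mu(1/\beta)^{1/2}\big\}
\]
satisfies $\gamma\leq2\ve$ and $\beta\int_Idx\,\gamma\leq2\ve$. Treating $k\geq\beta$
and $k<\beta$ separately, one finds
$k^2\mu(1/k)^{1/2}\leq\mu(1/\beta)^{1/2}(k^2+\beta k)$. At each $x$ we now use item
$(ii)$ or $(iii)$ of Hypothesis \ref{h2}, according to which term attains the minimum.
For either endpoint $\xi$ of $I$ this gives
\begin{equation}\label{freeze}
\pm[V(x)-V_0(\xi)]\leq(w+w_\ve+\beta\gamma)(x)\La+\gamma(x)A
\quad\text{for a.e.\ }x\in I.
\end{equation}

\emph{Step 2: Iteration.} Let $t_1=\delta$, and let $\beta_1\geq1$ be chosen below.
Given $t_j>0$ and $\beta_j$, let $I_j=(t_{j+1},t_j]$ be the longest
$\beta_j$-admissible interval with right endpoint $t_j$. It exists because
$t\mapsto\cE((t,t_j],\beta_j)$ is nonincreasing and right-continuous. Put
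$\ell_j=|I_j|$. If $t_{j+1}=0$ we stop. Otherwise $\beta_j\ell_j\geq1$, and we set
\begin{equation}\label{rec}
\beta_{j+1}=\beta_j+2L/\ell_j\leq(1+2L)\beta_j .
\end{equation}
We claim that
\begin{equation}\label{claim}
N(t_j)\leq e^{\beta_j\ell_j+L}N(t_{j+1})
\end{equation}
whenever $I_j$ is defined. Since $\ell_1\to0$ as $\beta_1\to\infty$, we can fix
$\beta_1$ so that \eqref{claim} holds for $j=1$.

Suppose that \eqref{claim} holds for $j$ and that $t_{j+1}>0$. We apply Lemma
\ref{lthree} on $[t_{j+2},t_j]$ with $A_0=V_0(t_{j+1})$ and $\beta=\beta_{j+1}$. On
$I_i$, $i=j,j+1$, we take $\gamma$ from Step 1 and $h=w+w_\ve+K+\beta_i\gamma$. The
assumptions \eqref{small} hold by \eqref{freeze} and
\[
\int dx\,(h+\beta_{j+1}\gamma)\leq\ve+2\beta_{j+1}\int dx\,\gamma
\leq\ve+4(1+2L)\ve+4\ve=\ve_0 .
\]
Therefore
\[
N(t_{j+1})\leq e^{L/2}\max\big\{e^{-\beta_{j+1}\ell_j}N(t_j),\;
e^{\beta_{j+1}\ell_{j+1}}N(t_{j+2})\big\}.
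\]
By \eqref{rec} and \eqref{claim}, the first entry is at most $e^{-L}N(t_{j+1})$. As
$N(t_{j+1})>0$, the maximum must be the second entry. This proves \eqref{claim} for
$j+1$.

\emph{Step 3: The Osgood condition.} Since $N(0)=0$, \eqref{claim} shows that the
iteration never stops. As $\sum_j\ell_j\leq\delta$, \eqref{rec} implies
$\beta_j\to\infty$. By maximality of $I_j$, its closure satisfies
$\cE(\overline{I_j},\beta_j)\geq\ve$, so one of the three terms in \eqref{cost} is at
least $\ve/3$. In the three cases we use, respectively,
\[
\mu(\ell_j)\leq\beta_j\ell_j\mu(1/\beta_j),\qquad
\mu(1)\leq\beta_j\mu(1/\beta_j),\qquad
\Big(\int_{I_j}dx\,q\Big)^2\leq\ell_j\int_{I_j}dx\,q^2 .
\]
Each case yields, with $C$ independent of $j$,
\[
\beta_{j+1}-\beta_j=\frac{2L}{\ell_j}\leq C\beta_j^2\mu(1/\beta_j)
\Big[\ell_j+\nu(\overline{I_j})+\int_{I_j}dx\,q^2\Big].
\]
Since $\beta^2\mu(1/\beta)$ is increasing, summation gives
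\[
\int_0^{1/\beta_1}\frac{ds}{\mu(s)}
=\int_{\beta_1}^\infty\frac{d\beta}{\beta^2\mu(1/\beta)}
\leq C\Big[\delta+2\nu((0,\delta])+\int_0^\delta dx\,q^2\Big]<\infty,
\]
which contradicts \eqref{osgood}.
\end{proof}

To handle continuous spectrum we need the following extension.

\begin{corollary}\label{cchain}
Assume Hypothesis \ref{h2} and let $x_0\in J$, $R>0$. Suppose that $u_n\in\cD(J)$
satisfy $\tau u_n=u_{n+1}$, $\Gamma_{x_0}u_n=0$, and $\|u_n\|_{\cD(J)}\leq CR^n$ for
all $n\geq0$. Then $u_0=0$.
\end{corollary}

\begin{proof}
The direct sums of countably many copies of $A$ and $V$ satisfy Hypothesis \ref{h2} in
$\ell^2(\bbN_0;\cH)$ with the same data. The function
$\mathbf u=((2R)^{-n}u_n)_{n\geq0}$ lies in the corresponding space $\cD(J)$ and has
zero Cauchy data at $x_0$. Moreover, $\|(\tau\mathbf u)(x)\|\leq2R\|\mathbf u(x)\|$
a.e. Thus Theorem \ref{tuc} applies.
\end{proof}

\section{Weyl--Titchmarsh Theory for Schr\"odinger Operators with Unbounded
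Operator-Valued Potentials}\label{s4}

Here we construct the Weyl--Titchmarsh matrix without a fundamental system. The algebra
is that of generalized and quasi boundary triples \cite{DM}, \cite{BL}, \cite{BR}.

From now on, $H$ is a self-adjoint realization of $\tau$ with spectral measure $E_H$,
and $x_0\in(a,b)$ is fixed. Let $\cD_*$ be the sum of $\dom(H)$ and the space of
compactly supported functions which lie in $\cD(J)$ for each $J$ having $x_0$ as an
endpoint. On $\cD_*$ we apply $\tau$ separately on the two sides of $x_0$. With
$\Gamma_\pm u$ the Cauchy data at $x_0\pm0$, we put
\[
\Gamma=(\Gamma_++\Gamma_-)/2,\qquad\Sigma=\cJ(\Gamma_--\Gamma_+).
\]
On $\cD_{\loc}$ we also write $\Gamma$ for $\Gamma_{x_0}$. By Lemma \ref{ltrace},
$\Gamma$ is bounded on $\dom(H)$ in the graph norm. For $u,v\in\cD_*$,
\begin{align}\label{green3}
\begin{split}
(\tau u,v)_{\gH}-(u,\tau v)_{\gH}
&=(\Gamma_-u,\cJ\Gamma_-v)-(\Gamma_+u,\cJ\Gamma_+v)\\
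&=(\Gamma u,\Sigma v)-(\Sigma u,\Gamma v).
\end{split}
\end{align}
Indeed, this follows from \eqref{green2} if $u$ or $v$ has compact support, and all
members vanish if $u,v\in\dom(H)$.

\begin{theorem}\label{tweyl}
Assume Hypothesis \ref{h1}. For $z\in\rho(H)$ and $e\in\cH^2$ there is a unique
$\psi=\Psi(z)e\in\cD_*$ with $\tau\psi=z\psi$ and $\Sigma\psi=e$. The Weyl--Titchmarsh
matrix $M(z)=\Gamma\Psi(z)$ belongs to $\cB(\cH^2)$, and
\begin{equation}\label{herglotz}
M(z)=\Re(M(i))+\int_{\bbR}d\Omega(\la)\Big[\frac1{\la-z}-\frac{\la}{1+\la^2}\Big],
\end{equation}
where, for bounded Borel sets $X$,
\begin{equation}\label{omega}
\Omega(X)=\Gamma E_H(X)\,[\Gamma E_H(X)]^*.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{green3} and $H=H^*$ one has $\ker(\Sigma)=\dom(H)$. To see that $\Sigma$ is
onto, let $e=(e_0,e_1)^\top$, $J_-=[x_1,x_0]$, $J_+=[x_0,x_2]$, and $J=J_-\cup J_+$.
Put $g=0$ on $J_-$ and $g(x)=\exp(-(x-x_0)\La)\La^{-1/2}e_1$ on $J_+$, so that
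$g\in\cW(J_\pm)$. By \eqref{garding} and the Lax--Milgram lemma there is
$u\in g+\cW_0(J)$ such that
\[
\ft_{J_-}(v,u)+\ft_{J_+}(v,u)+C_J(v,u)_{L^2(J)}=(\La^{1/2}v(x_0),e_0),
\quad v\in\cW_0(J).
\]
Then $u\in\cD(J_\pm)$, and $\Sigma u=e$ by \eqref{green1}. After multiplication by a
cutoff function, $u\in\cD_*$. Thus $\psi=u-(H-z)^{-1}(\tau-z)u$ is the unique solution.

Applying \eqref{green3} to $\psi$ and $(H-\bar z)^{-1}f$ gives
$\Psi(z)=[\Gamma(H-\bar z)^{-1}]^*$. Hence $\Psi(z)=(H-i)(H-z)^{-1}\Psi(i)$, and the
operator in \eqref{omega} equals $\Psi(i)^*(H^2+1)E_H(X)\Psi(i)$. Next, \eqref{green3}
gives
\[
(e',M(z)e)-(M(z')e',e)=(z-\overline{z'})(\Psi(z')e',\Psi(z)e)_{\gH}.
\]
For $z'=\bar z$ this shows that $M(z)$ has an everywhere defined adjoint, and so is
bounded. For $z'=i$ it reads
\[
M(z)=M(i)^*+\int_{\bbR}\frac{d\Omega(\la)}{1+\la^2}\,\frac{(z+i)(\la-i)}{\la-z}.
\]
In particular, $\Im(M(i))=\int_{\bbR}d\Omega(\la)(1+\la^2)^{-1}$, and \eqref{herglotz}
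follows.
\end{proof}

We call $H$ \emph{separated} if $\zeta\dom(H)\subseteq\dom(H)$ whenever
$\zeta'\in C_0^\infty((a,b))$. This holds in the limit point case $H=H_{\max}$. For
separated $H$, the space $\cD_*$ is invariant under multiplication by $\chi_{(x_0,b)}$,
and $M$ takes the form used in \cite{GWZ}.

\begin{theorem}\label{tblock}
Assume Hypothesis \ref{h1}, and let $H$ be separated and $z\in\bbC\backslash\bbR$. Then
$\cN_\pm(z)=\Gamma_\pm\ran(\Psi(z))$ are the graphs of boundedly invertible operators
$m_\pm(z)\in\cB(\cH)$. The operator $W=m_--m_+$ is boundedly invertible, and
\begin{equation}\label{block}
M=\begin{pmatrix}W^{-1}&\frac12W^{-1}(m_-+m_+)\\[1mm]
\frac12(m_-+m_+)W^{-1}&m_\pm W^{-1}m_\mp\end{pmatrix}.
\end{equation}
\end{theorem}

\begin{proof}
Each element of $\ran(\Psi(z))$ is the sum of two such elements supported on the two
sides of $x_0$. Since $\Sigma$ maps $\ran(\Psi(z))$ bijectively onto $\cH^2$,
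\begin{equation}\label{split}
\cH^2=\cN_+(z)\dotplus\cN_-(z).
\end{equation}
By \eqref{green3}, $\cN_\pm(\bar z)\subseteq(\cJ\cN_\pm(z))^\perp$. Equality follows
from \eqref{split} for $z$ and $\bar z$. In particular, these spaces are closed.

Let $\psi\in\ran(\Psi(z))$ vanish on $(a,x_0)$, with $\Gamma_+\psi=(f_0,f_1)^\top$. By
\eqref{green3}, $\Im(z)\|\psi\|_{\gH}^2=\Im(f_0,f_1)$. Take $J=[x_0,x_2]$ and $\zeta$
equal to $1$ near $x_0$ and to $0$ near $x_2$. Then \eqref{garding}, \eqref{cut}, and
\eqref{green1} give $\|\zeta\psi\|^2_{\cW(J)}\leq C|(f_0,f_1)|$. By Lemma
\ref{ltrace}\,$(i)$ on a smaller interval,
\begin{equation}\label{coerc}
\|f_0\|^2+\|f_1\|^2\leq C|(f_0,f_1)|.
\end{equation}
So $\cN_+(z)$ is the graph of a bounded operator $m_+(z)$ with closed domain. If $f$ is
orthogonal to this domain, then $(0,f)^\top\in\cN_+(\bar z)$, whence $f=0$. Thus
$m_+(z)\in\cB(\cH)$, and it is invertible by \eqref{coerc}. The same argument applies
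to $m_-$, and $W$ is bijective by \eqref{split}.

Finally, write $\Gamma_\pm\Psi(z)e=(c_\pm,m_\pm c_\pm)^\top$. The equation
$\Sigma\Psi(z)e=e$ has the solution $c_\pm=W^{-1}(e_0+m_\mp e_1)$. Together with
$m_+W^{-1}m_-=m_-W^{-1}m_+$, this gives \eqref{block}.
\end{proof}

\section{Spectral Theory of Schr\"odinger Operators with Unbounded
Operator-Valued Potentials}\label{s5}

We now diagonalize $H$. The model space $\cL=L^2(\bbR;d\Omega;\cH^2)$ is the
completion, modulo null vectors, of the span of the functions $\chi_Xe$, with $X$ a
bounded Borel set and $e\in\cH^2$, in the inner product
$(\chi_Xe,\chi_{X'}e')_{\cL}=(e,\Omega(X\cap X')e')$ (cf.\ \cite[Appendix B]{GWZ}).
Multiplication by a Borel function $F$ in $\cL$ is denoted by $M_F$. We put
$\cL_R=\chi_{[-R,R]}\cL$ and $\cL_c=\bigcup_{R>0}\cL_R$. For $g\in\cL_R$, the vector
$\int d\Omega\,g\in\cH^2$ is defined by
$(e,\int d\Omega\,g)=(\chi_{[-R,R]}e,g)_{\cL}$.

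Item $(i)$ below is the substitute for a fundamental system. Although the initial value
problem is ill-posed, it becomes uniquely solvable after integration against $\Omega$.

\begin{theorem}\label{tmain}
Assume Hypothesis \ref{h2}. Let $H$ be any self-adjoint realization of $\tau$, and let
$x_0\in(a,b)$.\\
$(i)$ There is exactly one linear map $\Phi:\cL_c\to\cD_{\loc}$ which is bounded from
$\cL_R$ to $\cD(J)$ for all $R$ and $J$ and satisfies
\begin{equation}\label{ivp}
\tau\Phi g=\Phi M_\la g,\qquad\Gamma\Phi g=\int_{\bbR}d\Omega(\la)\,g(\la),
\qquad g\in\cL_c.
\end{equation}
$(ii)$ The map $\Phi$ extends to a unitary operator from $\cL$ onto $\gH$. Its inverse
$U$ satisfies
\begin{equation}
UF(H)U^{-1}=M_F\quad\text{for every Borel function }F:\bbR\to\bbC.
\end{equation}
$(iii)$ One has
\begin{equation}
\sigma(F(H))=\operatorname{ess.ran}_{\Omega}(F),\qquad\sigma(H)=\supp(d\Omega).
\end{equation}
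Moreover, $\dim(\ker(H-\la))=\operatorname{rank}(\Omega(\{\la\}))$ for $\la\in\bbR$,
and the spectral multiplicity of $H$ is at most $2\dim(\cH)$.
\end{theorem}

\begin{proof}
Define $\Phi(\chi_Xe)=[\Gamma E_H(X)]^*e$. Then
$E_H(X')\Phi(\chi_Xe)=\Phi(\chi_{X\cap X'}e)$. By \eqref{omega}, $\Phi$ therefore
extends to an isometry $\cL\to\gH$ with $E_H(X)\Phi=\Phi M_{\chi_X}$. It maps $\cL_R$
into $\ran(E_H([-R,R]))$. This gives the first equation in \eqref{ivp} and, by Lemma
\ref{ltrace}\,$(ii)$, the boundedness asserted in $(i)$. The second equation follows
from
\[
(e,\Gamma\Phi g)=(\Phi(\chi_{[-R,R]}e),\Phi g)_{\gH}=(\chi_{[-R,R]}e,g)_{\cL},
\quad g\in\cL_R .
\]
If $\widetilde\Phi$ is another map as in $(i)$ and $g\in\cL_R$, then Corollary
\ref{cchain} applies to $u_n=(\Phi-\widetilde\Phi)M_\la^ng$ on every $J\ni x_0$. Hence
$\widetilde\Phi=\Phi$.

Next, let $f\perp\ran(\Phi)$. Then $\Gamma E_H(X)f=0$ for all bounded Borel sets $X$.
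Put $u_n=H^nE_H([-R,R])f$. Approximating $\la^n$ uniformly on $[-R,R]$ by step
functions, one obtains $\Gamma u_n=0$. Moreover, $\tau u_n=u_{n+1}$, and
$\|u_n\|_{\cD(J)}\leq CR^n$ by Lemma \ref{ltrace}\,$(ii)$. Corollary \ref{cchain} shows
that $E_H([-R,R])f=0$. As $R$ is arbitrary, $f=0$. Thus $\Phi$ is unitary. Since it
intertwines the spectral measures of $M_\la$ and $H$, item $(ii)$ follows.

The spectral measure $X\mapsto M_{\chi_X}$ has the same bounded null sets as $\Omega$,
and $\chi_{\{\la\}}\cL$ has dimension $\operatorname{rank}(\Omega(\{\la\}))$. The
functions $(\la-i)^{-1}e_j$, with $\{e_j\}$ an orthonormal basis of $\cH^2$, form a
generating set for $M_\la$. Hence $(iii)$ follows from $(ii)$.
\end{proof}

\begin{remark}\label{rbounded}
For $A=V_0=I_{\cH}$, Hypothesis \ref{h2} says that $V(\cdot)=V(\cdot)^*$ is weakly
measurable with locally integrable norm, as in \cite{GWZ}. In this case the fundamental
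system $\Theta(z,x)=(\theta_0(z,x,x_0),\phi_0(z,x,x_0))=\sum_{n\geq0}z^n\Theta_n(x)$ is
entire in $z$. It satisfies $\tau\Theta_n=\Theta_{n-1}$, with $\Theta_{-1}=0$, and
$\Gamma\Theta_n=\delta_{n,0}I_{\cH^2}$. Uniqueness in Theorem \ref{tmain}\,$(i)$ gives
$\Phi g=\sum_n\Theta_n\int d\Omega\,\la^ng$. That is, for compactly supported $f$
and $g$,
\[
(\Phi g)(x)=\int_{\bbR}\Theta(\la,x)\,d\Omega(\la)\,g(\la),\qquad
(Uf)(\la)=\int_a^bdx\,\Theta(\la,x)^*f(x).
\]
In view of \eqref{block}, this recovers \cite[Theorems 5.2 and 5.4]{GWZ} for
$\alpha=0$. For general $\alpha=\alpha^*\in\cB(\cH)$ one multiplies the Cauchy data by
the unitary matrix $\left(\begin{smallmatrix}\cos(\alpha)&\sin(\alpha)\\
-\sin(\alpha)&\cos(\alpha)\end{smallmatrix}\right)$, which commutes with $\cJ$.
\end{remark}

If a negative power of $A$ is of trace class, then $U$ is again built from actual
solutions of $\tau u=\la u$. The proof uses the Hilbert--Schmidt method of Gel'fand,
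Kostyuchenko, and Berezanskii \cite[Ch.\ V]{Be}.

\begin{theorem}\label{texp}
Assume Hypothesis \ref{h2} and $\La^{-1}\in\cB_r(\cH)$ for some $r\in[1,\infty)$. Then
$\omega=\operatorname{tr}(\Omega)$ is finite on bounded sets. Write
$d\Omega=\Xi\,d\omega$ and $\cK_\la=\overline{\ran(\Xi(\la))}$, and identify $\cL$ with
$\int^\oplus d\omega(\la)\,\cK_\la$ via $\chi_Xe\mapsto\chi_X\Xi^{1/2}e$. For
$\omega$-a.e.\ $\la$ and all $e\in\cK_\la$, the problem
\begin{equation}\label{ivp2}
\tau u=\la u,\qquad\Gamma u=\Xi(\la)^{1/2}e
\end{equation}
has a unique solution $u=Y(\la,\cdot)e\in\cD_{\loc}$. The operators $Y(\la,x)$ are
Hilbert--Schmidt, and for compactly supported $f\in\gH$ and $g\in\cL$,
\[
(Uf)(\la)=\int_a^bdx\,Y(\la,x)^*f(x),\qquad
(U^{-1}g)(x)=\int_{\bbR}d\omega(\la)\,Y(\la,x)g(\la).
\]
The multiplicity function of $H$ is $\operatorname{rank}(\Xi(\cdot))$.
\end{theorem}

\begin{proof}
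The singular values of the embedding $\cW(J)\to L^2(J;\cH)$ are
$(k_n^2+\pi^2m^2/|J|^2)^{-1/2}$, $m\geq0$, where $k_n$ are the eigenvalues of $\La$.
Hence the embedding $\iota_J:\cD(J)\to L^2(J;\cH)$ lies in $\cB_{r+1}$. Let
$T_J:\ran(E_H([-R,R]))\to\cD(J)$ be the restriction map, which is bounded. If $J'$ lies
in the interior of $J$, Lemma \ref{ltrace}\,$(ii)$ gives
\[
\|T_{J'}u\|\leq C\big(\|\iota_JT_Ju\|+\|\iota_JT_JHu\|\big).
\]
Thus $T_J\in\cB_s$ implies $T_{J'}\in\cB_{s'}$ with $1/s'=1/s+1/(r+1)$, where $s=\infty$
stands for boundedness. Using finitely many nested intervals, we conclude that every
$T_J$ is Hilbert--Schmidt. By \eqref{omega}, $\Omega([-R,R])$ is of trace class.

The Hilbert--Schmidt operator $T_J\Phi:\cL_R\to\cD(J)$ has the form
$g\mapsto\int d\omega\,Yg$. Its kernel $Y(\la)\in\cB_2(\cK_\la,\cD(J))$ is square
integrable and unique up to $\omega$-null sets. By uniqueness, the kernels are
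consistent along increasing sequences of $R$ and $J$, and \eqref{ivp} implies
$\tau Y(\la)=\la Y(\la)$ and $\Gamma Y(\la)=\Xi(\la)^{1/2}$ on $\cK_\la$ for
$\omega$-a.e.\ $\la$. The solution of \eqref{ivp2} is unique by Theorem \ref{tuc}. The
remaining assertions follow from $U=\Phi^*$ and Theorem \ref{tmain}.
\end{proof}

We turn to the half-line. Let $H$ be separated, and let $\cD_+$ consist of the
restrictions to $(x_0,b)$ of elements of $\cD_*$. For $\alpha=\alpha^*\in\cB(\cH)$ put
\[
\Sigma_\alpha=(\cos(\alpha),\sin(\alpha))\Gamma_+,\qquad
\Gamma_\alpha=(-\sin(\alpha),\cos(\alpha))\Gamma_+,
\]
and let $H_{+,\alpha}$ be the restriction of $\tau$ to $\cD_+\cap\ker(\Sigma_\alpha)$.
The invertibility assumption below holds for the Dirichlet and Neumann conditions by
Theorem \ref{tblock}, and for every $\alpha$ in the setting of \cite[Sect.\ 3]{GWZ}.

\begin{corollary}\label{chalf}
Assume Hypothesis \ref{h2}. Let $H$ be separated, and let
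$\cos(\alpha)+\sin(\alpha)m_+(\pm i)$ be bijective. Then $H_{+,\alpha}$ is
self-adjoint and unitarily equivalent to $M_\la$ in $L^2(\bbR;d\rho_{+,\alpha};\cH)$.
Here $\rho_{+,\alpha}$ is the measure of the Herglotz function
\[
m_{+,\alpha}=(-\sin(\alpha)+\cos(\alpha)m_+)(\cos(\alpha)+\sin(\alpha)m_+)^{-1}.
\]
\end{corollary}

\begin{proof}
On $\cD_+$, the equality of the outer members of \eqref{green3} holds with
$\Gamma_\alpha,\Sigma_\alpha$ in place of $\Gamma,\Sigma$. So $H_{+,\alpha}$ is
symmetric. By assumption, $\Sigma_\alpha$ maps the solutions $\psi\in\cD_+$ of
$\tau\psi=\pm i\psi$ onto $\cH$. Subtracting such a solution from the restriction of
$(H\mp i)^{-1}f$ shows that $H_{+,\alpha}\mp i$ is onto. Hence $H_{+,\alpha}$ is
self-adjoint. The restriction maps $\dom(H_{+,\alpha})\to\cD([x_0,x_2])$ are bounded by
the closed graph theorem. Also, $\Gamma_\alpha u=0$ implies $\Gamma_+u=0$ for
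$u\in\dom(H_{+,\alpha})$. With these facts, the proofs of \eqref{herglotz},
\eqref{omega}, and of the unitarity of $\Phi$ apply to
$H_{+,\alpha},\Gamma_\alpha,\Sigma_\alpha$.
\end{proof}

\begin{remark}
We list some multi-dimensional operators to which Theorem \ref{tmain} applies. Let
$n\geq2$.

$(i)$ Consider $-\Delta+Q$ with real $Q$, and take $A=1-\Delta$ in $L^2(\bbR^{n-1})$.
For $r>1$ and $\vartheta=(n-1)/(2r)\leq1$, Sobolev's inequality gives
$\pm Q(x,\cdot)\leq C\|Q(x,\cdot)\|_{L^r}A^{\vartheta}$. Thus \eqref{power} holds if
\[
Q\in L^p_{\loc}\big(\bbR;(L^r+L^\infty)(\bbR^{n-1})\big),\qquad
(n-1)/r\leq\min\{3/2,\,2-1/p\}.
\]
For $n=3,4$ this includes the scaling-critical class $L^{n/2}(\bbR^n)$.

$(ii)$ In polar coordinates one has $(a,b)=(0,\infty)$, $A=1-\Delta_{S^{n-1}}$, and
$V_0(x)=x^{-2}A$. The same condition on $Q$ suffices, with $S^{n-1}$ in place of
$\bbR^{n-1}$. Theorem \ref{texp} applies as well, and $Q$ is unrestricted at the origin
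and at infinity.

$(iii)$ In $(i)$ one may replace $-\Delta$ by
$-\partial_x^2-\operatorname{div}_y(G(x,y)\nabla_y)$, with $G$ symmetric, bounded, and
uniformly elliptic, if $x\mapsto G(x,\cdot)\in L^\infty$ is locally the sum of a
log-Lipschitz function and a function of bounded variation. No regularity in $y$ is
needed.
\end{remark}

\section{Optimality of the Hypotheses on the Potential}\label{s6}

In this last section we assume that the spectrum of $\La$ has bounded gaps:
\begin{equation}\label{gaps}
\text{there is $d\geq1$ such that }\chi_{(s,s+d]}(\La)\neq0\text{ for all }s\geq0.
\end{equation}
This holds for $A=1-\Delta$ on Euclidean spaces, tori, and spheres. We use the idea of
Pli\'s \cite{Pl} of passing through infinitely many modes on a finite interval. For
self-adjoint elliptic equations it was developed by Miller \cite{Mil} and Filonov
\cite{Fi}; see also \cite{KLP}. The point here is to reach the exact thresholds
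\eqref{power} and \eqref{osgood}, and to remove an eigenvalue from $\supp(d\Omega)$.

\begin{theorem}\label{tsharp}
Assume \eqref{gaps}, and let $(a,b)=\bbR$ and $x_0\in\bbR$.\\
$(i)$ Let $\mu$ be a modulus of continuity which violates \eqref{osgood}. Then there is
$V=A+B$ satisfying Hypothesis \ref{h1} and
\begin{equation}\label{Bb}
\pm B(x)\leq CA\mu(\La^{-1})^{1/2},\qquad\pm[B(x)-B(x')]\leq C\mu(|x-x'|)A
\end{equation}
for all $x,x'\in\bbR$, such that $H=H_{\max}$ is self-adjoint and
\begin{equation}
0\in\sigma(H)\backslash\supp(d\Omega).
\end{equation}
$(ii)$ Let $1\leq p\leq\infty$ and $\vartheta_p<\vartheta\leq1$. For a suitable $\mu$,
this potential also satisfies $\pm B(x)\leq q(x)A^\vartheta$ with
$q\in L^p_{\loc}(\bbR)$.
\end{theorem}

By \eqref{Bb}, one may decompose this $V$ either with $V_0=A$, or with $V_1$ a constant
multiple of $I_{\cH}$. In both cases all of Hypothesis \ref{h2} holds except
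\eqref{osgood}. So the Osgood condition is needed for $V_0$ and for $V_1$ separately.

\begin{proof}
\emph{Step 1: Frequencies.} Put $\widetilde\La=d\lceil\La/d\rceil$ and
$\widetilde A=\widetilde\La^2$. Then $\La\leq\widetilde\La\leq\La+d$ and
$0\leq\widetilde A-A\leq C\La$. By \eqref{gaps}, each point of $d\bbN$ is an eigenvalue
of $\widetilde\La$. Let $K_m=2^m/\mu(2^{-m})$, $m\geq0$, choose $k_1\in d\bbN$ with
$k_1\geq K_0$, and define
\[
k_{n+1}=k_n+\delta_n,\qquad\delta_n=d\,2^m\ \text{ if }K_m\leq k_n<K_{m+1},
\qquad\ell_n=1/\delta_n .
\]
Each $m$ occurs for at most $1+2^{-m}K_{m+1}$ indices $n$. Since \eqref{osgood} fails,
\[
\sum_n\ell_n\leq\sum_m\big[2^{-m}+2^{1-m}/\mu(2^{-m-1})\big]<\infty.
\]
Moreover,
\begin{equation}\label{ratio}
\delta_n/k_n\leq d^2\mu(\ell_n)\to0,\qquad\delta_n/k_n\leq C\mu(1/k_n)^{1/2}.
\end{equation}
The first bound follows from $k_n\geq K_m$. The second follows from the first and
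$\mu(\ell_n)\leq Ck_n\ell_n\mu(1/k_n)$.

\emph{Step 2: A solution with compact support.} Choose unit vectors $e_n$ with
$\widetilde\La e_n=k_ne_n$. Let $s_1=1$, $s_{n+1}=s_n+\ell_n\uparrow s_\infty$, and
$J_n=[s_n,s_{n+1}]$. Fix a smooth $\eta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$
near $1$, and put $\eta_n(x)=\eta((x-s_n)/\ell_n)$. Define smooth functions $e$ and
$\kappa$ on $[0,s_\infty)$ by $e=e_1$, $\kappa=k_1\eta$ on $[0,1]$, and
\[
e=\cos(\pi\eta_n/2)e_n+\sin(\pi\eta_n/2)e_{n+1},\qquad
\kappa=k_n+\delta_n\eta_n\quad\text{on }J_n .
\]
Set
\begin{gather*}
u(x)=\exp\Big(-\int_0^xdx'\,\kappa(x')\Big)e(x),\qquad
g=(\kappa^2-\kappa'-\widetilde A)e-2\kappa e'+e'',\\
B_0f=(e,f)g+(g,f)e-(e,g)(e,f)e,\quad f\in\cH .
\end{gather*}
Since $\|e\|=1$ and $(e,g)$ is real, $B_0(x)$ is self-adjoint and $B_0e=g$. Hence
$u''=(\widetilde A+B_0)u$. The function $B_0$ vanishes near each $s_n$. On $J_n$ it
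acts in the span of $e_n$ and $e_{n+1}$, and
\begin{equation}\label{B0}
\|B_0\|\leq Ck_n\delta_n,\qquad\|B_0'\|\leq Ck_n\delta_n^2 .
\end{equation}
We extend $u$ and $B_0$, which are constant near $0$, to even functions vanishing for
$|x|\geq s_\infty$. On $J_n$ the norms of $u$, $u'$, $u''$, and $\widetilde Au$ are at
most $Ck_n^2\|u(s_n)\|$, and
\[
\log\big(k_n^2\|u(s_n)\|\big)\leq C+\sum_{j<n}(2\delta_j/k_j-k_j/\delta_j)\to-\infty .
\]
So $u\in C^2(\bbR;\cH)\cap C(\bbR;\cH_2)$ solves $u''=(\widetilde A+B_0)u$ on $\bbR$.

\emph{Step 3: The potential.} After a translation we may assume $x_0>s_\infty$. Choose
$0\leq\zeta\in C_0^\infty((s_\infty,\infty))$ with $\zeta(x_0)>0$, and put
\[
B=\widetilde A-A+B_0+t\zeta,\quad t\in[0,1].
\]
Then $\tau u=0$ for every $t$. The terms $\widetilde A-A$ and $t\zeta$ satisfy
\eqref{Bb}, because $\mu(s)\geq\mu(1)s$ on $[0,1]$. For $B_0$, the first bound in
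\eqref{Bb} follows from \eqref{ratio} and \eqref{B0}. The same estimates show that
$\widetilde\La^{-1}B_0\widetilde\La^{-1}$ has Lipschitz constant at most
$C\mu(\ell_n)/\ell_n$ on $J_n$. By concavity, it has modulus of continuity $C\mu$ there.
It is smooth on $[-1,1]$ and vanishes at all points $\pm s_n$ and for
$|x|\geq s_\infty$. The second bound in \eqref{Bb} follows.

By \eqref{Bb}, $\pm B(x)\leq A/2+C$ uniformly in $x$. Hence Hypothesis \ref{h1} holds,
and the form $\ft_{\bbR}$ is closed and semibounded on $\cW(\bbR)$. Summing the squares
of the estimates in Lemma \ref{ltrace}\,$(ii)$ over unit intervals gives
$\dom(H_{\max})\subset\cW(\bbR)$. So $H_{\max}$ is the self-adjoint operator $H_t$
associated with $\ft_{\bbR}$.

\emph{Step 4: Choice of $t$.} The form $\int dx\,(v_1,B_0v_2)$ is compact on
$\cW(\bbR)$. Indeed, its part over $|x|\leq s_n$ involves only $e_1,\dots,e_n$ and is
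compact by Rellich's theorem, while the remainder has norm at most
$C\sup_{j\geq n}\delta_j/k_j\to0$. Since $\widetilde A+t\zeta\geq1$, the essential
spectrum of $H_t$ lies in $[1,\infty)$. Therefore $0$ is an isolated eigenvalue of
$H_t$.

If $v_1\in\ker(H_t)$ and $v_2\in\ker(H_{t'})$, then $(t-t')(v_1,\zeta v_2)_{\gH}=0$.
So the spaces $\zeta^{1/2}\ker(H_t)$, $t\in[0,1]$, are mutually orthogonal. As $\gH$ is
separable, one of them is $\{0\}$, and we fix this $t$. All elements of $\ker(H_t)$
then vanish near $x_0$. By \eqref{omega}, $\Omega$ vanishes on a neighborhood of $0$.
This proves $(i)$.

\emph{Step 5: Proof of $(ii)$.} The function $\gamma\mapsto1+\gamma+(1-2\gamma)/p$
equals $3/2$ at $\gamma=1/2$ and $2-1/p$ at $\gamma=1$. Hence it is less than
$2\vartheta$ for some $\gamma\in(1/2,1)$. Take $\mu(s)=s^{1/\gamma-1}$, so that
$\delta_n$ is comparable to $k_n^\gamma$. By \eqref{B0} and $\vartheta>1/2$, one has
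$\pm B\leq qA^\vartheta$, where $q=C+Ck_n^{1+\gamma-2\vartheta}$ on $\pm J_n$ and $q=C$
elsewhere. If $p=\infty$, then $q$ is bounded. If $p<\infty$, then
\[
\sum_n\ell_nk_n^{(1+\gamma-2\vartheta)p}
\leq C\int_{k_1}^\infty dk\,k^{(1+\gamma-2\vartheta)p-2\gamma}<\infty
\]
by the choice of $\gamma$. Thus $q\in L^p_{\loc}(\bbR)$.
\end{proof}

\end{document}
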